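# A short proof of curve complex rigidity for nonorientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the mapping class group of a nonorientable surface of genus $g$ with $n$ punctures is the automorphism group of its curve complex when $g+n\ge5$. The proof uses only classical surface topology. In particular, it does not use the theorem of Ivanov, Korkmaz and Luo that automorphisms of orientable curve complexes come from homeomorphisms, even for spheres.

## 1. Introduction

Let $N=N_{g,n}$ be a closed connected nonorientable surface of genus $g\ge1$ with $n$ points removed. A simple closed curve is *essential* if it does not bound a disc, a once-punctured disc or a Möbius band. The vertices of the curve complex $C(N)$ are the isotopy classes of essential simple closed curves, which we call *curves*. Its simplices are the sets of pairwise disjoint curves. Let $\operatorname{Mod}(N)$ be the group of isotopy classes of homeomorphisms (equivalently, diffeomorphisms) of $N$.

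**Theorem.** *If $g+n\ge5$, the natural map $\operatorname{Mod}(N)\to\operatorname{Aut}C(N)$ is an isomorphism.*

**Previous results.** The orientable analogue is due to Ivanov [Iv], Korkmaz [K] and Luo [L]. Atalan-Ozan [A] proved the Theorem for odd $g$ with $g+n\ge6$, and Atalan and Korkmaz [AK] proved it as stated. Irmak [Ir1, Ir2] extended it to superinjective and injective simplicial maps. Another route goes through the finite rigid sets of Ilbira and Korkmaz [IK] and the exhaustions of Irmak [Ir3] or, for closed surfaces of genus at least six, of Hernández Hernández and Hidber [HH]. The cases $g+n=4$, which we do not treat, were settled by Szepietowski [Sz] and by Stukow and Szepietowski [SS].

**What is new.** The statement is known, and the contribution is a simpler proof. To my knowledge, every earlier proof imports rigidity results for orientable surfaces, at least for the punctured sphere, and adds a case analysis of topological types of curves. The proof below needs neither. It also needs no dimension counts, pentagons, adjacency graphs of pants decompositions, ideal triangulations or generating set of $\operatorname{Mod}(N)$.

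It rests on two elementary observations (Lemmas 1 and 2). The complex detects when two one-sided curves meet once, and it detects the boundary of a neighbourhood of a family of such curves. In genus one, these reduce the Theorem to the picture of $n$ straight lines cutting the corners off a convex $n$-gon. This is the main new step. A short induction then gives every genus.

**Borrowed ideas.** The fact that $N_{1,2}$ has only two curves [Sch] is used throughout the literature, and [SS] uses it to recognise moves in the pants graph. Our "frames" generalise the tetrahedra that Szepietowski uses for $N_{1,3}$ [Sz]. Induction by cutting along a one-sided curve follows [AK, IK]. Lemma 8 is known (compare [LS, §4]), and our proof of it adapts a homological surgery argument used by Rasmussen [R].

## 2. Conventions and background

Throughout, $g+n\ge5$, that is, $\chi(N)\le-3$. The letter $\varphi$ denotes an automorphism of $C(N)$. To *fix* a set means to fix each of its elements.

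Two distinct curves are *adjacent* if they have disjoint representatives, and they *cross* otherwise. For a set $X$ of curves, $\operatorname{lk}X$ is the set of curves adjacent to every member of $X$. Put $\operatorname{st}a=\{a\}\cup\operatorname{lk}a$.

We freely use the classification of surfaces, the bigon criterion, and simultaneous minimal position of curves and arcs [E, FM]. In particular, the link of a simplex $\sigma$ consists of the curves of the components of $N\setminus\sigma$. We also use four classical facts.

**(F1)** A connected surface with $\chi<0$ has no curves if it is a pair of pants, exactly two if it is $N_{1,2}$, and infinitely many otherwise. Each of its curves crosses another. The two curves of $N_{1,2}$ are one-sided and meet once. The surface $N_{2,1}$ has exactly one two-sided curve.

For $N_{1,2}$ and $N_{2,1}$, see [Sch]. The rest follows because deleting a curve from a pants decomposition creates one of these two surfaces, a four-holed sphere or a one-holed torus.

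**(F2)** Any two one-sided simple closed curves in $\mathbb{RP}^2$ are isotopic. A homeomorphism of a Möbius band that fixes the boundary is isotopic to the identity relative to the boundary [E].

**(F3)** The braid group of a punctured disc is generated by the half-twists exchanging consecutive punctures [FM, Chapter 9].

**(F4)** On a connected orientable surface with $\chi\le-3$, a homeomorphism fixing every curve is isotopic to the identity.

Indeed, if it reversed orientation, then $T_c(d)=T_c^{-1}(d)$ for every Dehn twist $T_c$ and curve $d$, which fails when $c$ crosses $d$. So it commutes with all twists and half-twists, and is central. The centre is trivial by the Alexander method [FM, §3.4].

## 3. One-sided curves

For a set $X$ of curves, define
$$\partial X=\{c\in\operatorname{lk}X:\ c\text{ is adjacent to every other member of }\operatorname{lk}X\}.$$
Clearly $\varphi(\partial X)=\partial\varphi(X)$.

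An *arrangement* is a finite family of at least two one-sided simple closed curves in general position, any two meeting exactly once. Its *regions* are the components of the complement of an open regular neighbourhood of its union.

**Lemma 1.** *If $X$ is an arrangement, then $\partial X$ consists of the essential boundary curves of its regions and the cores of those regions that are Möbius bands.*

*Proof.* A curve in $\operatorname{lk}X$ can be isotoped off the whole arrangement by removing innermost bigons. So $\operatorname{lk}X$ consists of the curves that can be isotoped into a region. Each curve listed in the lemma is adjacent to all other such curves.

Any remaining member of $\operatorname{lk}X$ is a nonperipheral curve in a region with $\chi<0$. By (F1), it crosses another curve of that region. They also cross in $N$, since regions are incompressible. ∎

Call two distinct one-sided curves *partners* if they have representatives meeting transversely exactly once.

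**Lemma 2.** *Automorphisms preserve one-sidedness and partnership. If $a$ is one-sided and $\varphi$ fixes $\operatorname{st}a$, then $\varphi$ fixes every partner of $a$.*

*Proof.* We claim that distinct curves $a,b$ are partners if and only if $\{a,b\}=\operatorname{lk}\sigma$ for some simplex $\sigma$.

If $\operatorname{lk}\sigma=\{a,b\}$, then by (F1) both curves lie in a component of $N\setminus\sigma$ homeomorphic to $N_{1,2}$, so they are partners.

Conversely, let $a,b$ be partners. A regular neighbourhood $W$ of $a\cup b$ is a two-holed projective plane. No region is a disc, since $a\ne b$. Let $\sigma$ be a maximal simplex in $\operatorname{lk}\{a,b\}$. It contains $\partial\{a,b\}$, so by Lemma 1 one component of $N\setminus\sigma$ is $W$ with open collars attached. The other components contain no curves, by maximality. Hence $\operatorname{lk}\sigma=\{a,b\}$, proving the claim.

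Every one-sided curve $a$ has a partner: extend $a$ to a pants decomposition and then delete $a$, which creates a copy of $N_{1,2}$. The first assertion follows. For the second, the simplex $\sigma$ above lies in $\operatorname{lk}a$. So $\varphi$ preserves $\{a,b\}$ and fixes $a$. ∎

**Lemma 3.** *If $\varphi$ fixes every one-sided curve, then $\varphi$ is the identity.*

*Proof.* Let $c$ be a separating curve. One side of $c$ is nonorientable; call the other side $Z$. We can therefore build $N$ from $\mathbb{RP}^2$ and finitely many marked points. A small disc about one point is replaced by $Z$, and each other point becomes a puncture or a small crosscap.

Choose an arrangement $X$ of straight lines separating the marked points from one another. One region is a copy of $Z$, and the others are discs, once-punctured discs or Möbius bands. By Lemma 1, $c$ is the only two-sided member of $\partial X$. Hence $\varphi(c)=c$.

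Now let $c$ be two-sided and nonseparating, and choose a curve $b$ meeting it once. We may take $b$ one-sided. Otherwise a neighbourhood of $b\cup c$ is a one-holed torus, and we reroute $b$ through a crosscap outside it.

A neighbourhood $K$ of $b\cup c$ is then a one-holed Klein bottle. Its boundary $e$ is essential and separating, so $\varphi$ fixes both $e$ and $b$. Thus $\varphi(c)$ is adjacent to $e$ and crosses $b$, so it is a curve of $K$. It is two-sided, so it equals $c$ by (F1). ∎

**Lemma 4.** *A homeomorphism $f$ of $N$ that fixes $\operatorname{st}a$ for some one-sided curve $a$ is isotopic to the identity.*

*Proof.* Isotope $f$ to preserve $a$ and a Möbius neighbourhood $M$ of $a$. The surface $N\setminus a$ has the same Euler characteristic as $N$, and $f$ fixes all its curves. So $f|_{N\setminus a}$ is isotopic to the identity, by (F4) if $N\setminus a$ is orientable and by induction on $g$ otherwise. Hence $f$ is isotopic to a homeomorphism supported in $M$, and (F2) applies. ∎

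Lemma 4 gives injectivity in the Theorem. We prove surjectivity by induction on $g$.

## 4. Genus one

Let $g=1$, so $n\ge4$. Cutting along a one-sided curve $a$ gives a closed disc $\Delta_a$ with $n$ punctures. We recover $N$ by identifying antipodal boundary points. Any homeomorphism $\Delta_a\to\Delta_{a'}$ can be isotoped to respect these identifications, and so gives a homeomorphism of $N$.

An *arc* in $\Delta_a$ is a properly embedded arc with punctures on both sides, up to isotopy with endpoints free to slide along the boundary.

Partners of $a$ correspond bijectively to arcs. Indeed, every partner cuts open to an arc. Conversely, an arc $\alpha$ closes up to a partner $b$ once its ends are slid to antipodal points. The arc determines $b$, which is the only curve other than $a$ in the two-holed projective plane around $a\cup\alpha$. And $b$ determines $\alpha$, which is the only arc missing $\partial\{a,b\}$, since such an arc is confined to a pair of pants.

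A *petal* is an arc that cuts off exactly one puncture. The corresponding partner is a *neighbour* of $a$. By Lemma 1, partners $a,b$ are neighbours exactly when $|\partial\{a,b\}|=1$. So this relation is symmetric and is preserved by automorphisms.

A *frame at $a$* is a set of $n$ neighbours of $a$ that are pairwise partners. Thus $\varphi$ takes frames at $a$ to frames at $\varphi(a)$.

**The standard frame.** Let $a$ be the line at infinity in $\mathbb{RP}^2$. Put the punctures $q_1,\dots,q_n$ at the vertices of a convex polygon in $\mathbb R^2$. Let $x_i$ be a generic straight line separating $q_i$ from the other vertices. Then $\{x_1,\dots,x_n\}$ is a frame at $a$.

A *flower* is a set of $n$ disjoint petals, one around each puncture. Any two flowers are related by an orientation-preserving homeomorphism of discs.

**Lemma 5.** *Frames at $a$ correspond exactly to flowers in $\Delta_a$. In particular, every frame is the image of the standard frame under a homeomorphism.*

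*Proof.* Let $x,y$ be two members of a frame, and draw $a,x,y$ as an arrangement. The arcs $x,y$ meet once and cut $\Delta_a$ into four sectors. Two sectors make up the once-punctured side of $x$, so one of them has no puncture. Sliding $x$ across that sector removes the intersection of the arcs.

The $n$ petals are therefore distinct and pairwise disjoint, so they form a flower. Conversely, every flower is a homeomorphic image of the flower of the standard frame, and so comes from a frame. ∎

Call two members of a frame *consecutive* if their petals are consecutive around the boundary of $\Delta_a$.

Let $F$ be a frame at $a$, and let $I\subset F$ with $2\le|I|\le n-1$. In the standard picture, one region of the arrangement $\{a\}\cup(F\setminus I)$ contains exactly the punctures belonging to $I$. Every other region is a disc with at most one puncture. By Lemma 1,
$$\partial\bigl(\{a\}\cup(F\setminus I)\bigr)=\{c_I\},\tag{1}$$
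where $c_I$ is the unique curve in $\Delta_a$ that misses the petals of $F\setminus I$ and encloses all the remaining punctures.

**Lemma 6.** *The bijection $\varphi:F\to\varphi(F)$ preserves consecutiveness. Consequently, some homeomorphism of $N$ agrees with $\varphi$ on $\{a\}\cup F$.*

*Proof.* In the standard picture, $c_{\{x_i,x_j\}}$ bounds a thin neighbourhood of the segment $q_iq_j$. For disjoint pairs $I,J\subset F$, the curves $c_I,c_J$ cross exactly when the two segments do. The sides of a convex polygon are exactly the segments between vertices that no other such segment crosses.

So a pair $I$ is consecutive if and only if $c_I$ is adjacent to $c_J$ for every pair $J\subset F\setminus I$. By (1), $\varphi$ preserves this condition.

The induced bijection of flowers therefore preserves or reverses cyclic order. Hence it is realised by a homeomorphism $\Delta_a\to\Delta_{\varphi(a)}$. ∎

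The genus one case now follows from the next lemma.

**Lemma 7.** *If $\varphi$ fixes $a$ and a frame at $a$, then $\varphi$ is the identity.*

*Proof.* **Step 1: $\varphi$ fixes every frame at $a$.** Suppose that $\varphi$ fixes a frame $F$, and let $F'=E\cup\{x\}$ be a frame with $E\subset F$ and $|E|=n-1$.

Cutting off the petals of $E$ leaves a once-punctured disc, which meets the boundary of $\Delta_a$ in $n-1$ gaps. A petal completing $E$ to a flower has both ends in one gap, and is determined by that gap. Since $n-1\ge3$, the gap is determined by the two members of $E$ beside it. So Lemma 6, applied to $F'$, gives $\varphi(x)=x$.

It remains to see that any two flowers are joined by a sequence of such one-petal changes. A half-twist about a side $q_iq_{i+1}$ of the polygon, or its inverse, takes one of the petals at $q_i,q_{i+1}$ to the other and fixes the remaining $n-2$. So it changes just one member of the standard flower. The braid group acts transitively on flowers, so (F3) and induction on word length give the required sequence.

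**Step 2: $\varphi$ fixes every partner of $a$.** Let $c\in\operatorname{lk}a$. It encloses between $2$ and $n-1$ punctures of $\Delta_a$. Choose disjoint petals, missing $c$, around the punctures outside $c$, and extend them to a flower. Then $c$ is one of the curves $c_I$ for this frame, so it is fixed by (1) and Step 1. Thus $\varphi$ fixes $\operatorname{st}a$, and Lemma 2 applies.

**Step 3: the hypothesis passes to every neighbour $b$ of $a$.** The curve $a$ is a neighbour of $b$, so it belongs to a frame at $b$. The other members of that frame, and $b$ itself, are partners of $a$. They are fixed by Step 2.

Finally, any two one-sided curves are isotopic in the unpunctured $\mathbb{RP}^2$, by (F2). A generic isotopy passes over punctures finitely often, one at a time, and each passage replaces the curve by a neighbour. So Step 3 shows that $\varphi$ fixes every one-sided curve. Apply Lemma 3. ∎

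## 5. Higher genus

Let $g\ge2$. Call a one-sided curve $a$ *good* if $N\setminus a$ is nonorientable, or equivalently if $a$ is adjacent to another one-sided curve. By Lemma 2, automorphisms preserve goodness. The complement of a good curve is $N_{g-1,n+1}$, so $\operatorname{Mod}(N)$ acts transitively on good curves.

We use the mod 2 homology of the closed surface obtained by filling in the punctures. Let $w$ be the class with $w\cdot x=x\cdot x$ for all $x$. A simple closed curve $c$ is one-sided exactly when $w\cdot[c]=1$.

For an embedded graph $G$, duality shows that the classes carried by the complement of $G$ are those orthogonal to all classes carried by $G$. Hence
$$N\setminus G\text{ is orientable}\iff w\text{ is carried by }G.\tag{2}$$
In particular, a one-sided curve $a$ is good exactly when $[a]\ne w$.

**Lemma 8.** *Any two good curves $a,b$ are joined by a path of good curves in $C(N)$.*

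*Proof.* Take transverse representatives and induct on $k=|a\cap b|$. The case $k=0$ is clear.

Suppose $k=1$. The class $w$ is neither $[a]$ nor $[b]$. It is neither $0$ nor $[a]+[b]$, since $w\cdot[a]=1$. By (2), some one-sided curve misses $a\cup b$. This curve is good and adjacent to both.

Suppose $k\ge2$. The intersection points cut $b$ into $k$ arcs. Each arc closes up along $a$ in two ways, giving two simple closed curves whose classes differ by $[a]$. Exactly one of the two is one-sided. Call the resulting one-sided curves $c_1,\dots,c_k$.

Their sum differs from $b$ by a cycle supported on $a$, so
$$[c_1]+\dots+[c_k]=[b]+\varepsilon[a],\qquad\varepsilon\in\mathbb Z/2.$$
Pairing with $w$ gives $k=1+\varepsilon$ modulo 2. Suppose that no $c_j$ is good, so that the left side is $kw$. Pairing with $[a]$ then gives $k=k+\varepsilon$. So $\varepsilon=0$, $k$ is odd and $[b]=w$, a contradiction.

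Thus some $c_j$ is good. Pushing it off $a$ shows that it can be made to meet $a$ at most once. Its side along $a$ has at most $k-2$ interior points on $b$, and pushing its other side off $b$ adds at most one crossing. So it can also be made to meet $b$ at most $k-1$ times. Apply the induction hypothesis to $(a,c_j)$ and $(c_j,b)$. ∎

**Proof of surjectivity for $g\ge2$.** Assume the Theorem in genus $g-1$, and choose a good curve $a$. After composing $\varphi$ with a mapping class, we may assume $\varphi(a)=a$.

**Step 1: we may assume that $\varphi$ fixes $\operatorname{st}a$.** By induction, $\varphi$ acts on $\operatorname{lk}a$ as a homeomorphism $h$ of $N\setminus a$. Let $p$ be the puncture created by removing $a$. We show that $h(p)=p$.

Take a one-sided curve $b$ in $N\setminus a$ and push it across $p$, obtaining a curve $b'$ that meets $b$ once. In $N\setminus a$, the arrangement $\{b,b'\}$ has two regions. One is a disc with the single puncture $p$, and the other has Euler characteristic $\chi(N)+1\le-2$.

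In $N$, the first region becomes a Möbius band with core $a$. So $a\in\partial\{b,b'\}$, and applying $\varphi$ gives $a\in\partial\{h(b),h(b')\}$. By Lemma 1, some region of $\{h(b),h(b')\}$ in $N$ is a Möbius band. It cannot be the region with $\chi\le-2$, so it comes from the disc around $h(p)$. This forces $h(p)=p$.

After an isotopy, $h$ is the identity or a reflection near $p$, and so extends over $a$ to a homeomorphism of $N$. Compose $\varphi$ with the inverse of this extension.

**Step 2: $\varphi$ fixes $\operatorname{st}b$ for every good curve $b$.** Suppose first that $b$ is adjacent to $a$. Then $\varphi(b)=b$, and by induction $\varphi$ acts on $\operatorname{lk}b$ as a homeomorphism of $N\setminus b$. This homeomorphism fixes the star of the one-sided curve $a$ in $C(N\setminus b)$, so it is trivial by Lemma 4. Thus $\varphi$ fixes $\operatorname{st}b$. By Lemma 8, repeating this argument reaches every good curve.

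**Step 3: $\varphi$ fixes every other one-sided curve $c$.** Here $[c]=w$, and cutting along $c$ gives an orientable surface of genus $(g-1)/2>0$. Choose a nonseparating properly embedded arc in it with antipodal ends. It closes up to a curve $b$ meeting $c$ once.

Since $w\cdot[b]=[c]\cdot[b]=1$, the curve $b$ is one-sided. Since the arc is nonseparating, some closed curve misses $c$ and meets $b$ once, so $[b]\ne[c]=w$. Thus $b$ is a good partner of $c$. Step 2 and Lemma 2 give $\varphi(c)=c$.

By Lemma 3, $\varphi$ is now the identity. So the original automorphism is induced by a homeomorphism, and the Theorem is proved. ∎

## References

- **[A]** F. Atalan-Ozan, *Automorphisms of complexes of curves on odd genus nonorientable surfaces*, arXiv:math/0512368.
- **[AK]** F. Atalan and M. Korkmaz, *Automorphisms of curve complexes on nonorientable surfaces*, Groups Geom. Dyn. 8 (2014), 39–68.
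- **[E]** D. B. A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966), 83–107.
- **[FM]** B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
- **[HH]** J. Hernández Hernández and C. E. Hidber, *Exhaustion of $\mathcal C(N)$ via rigid expansions*, arXiv:2603.14736.
- **[IK]** S. Ilbira and M. Korkmaz, *Finite rigid sets in curve complexes of non-orientable surfaces*, arXiv:1810.07964.
- **[Ir1]** E. Irmak, *Superinjective simplicial maps of the complexes of curves on nonorientable surfaces*, Turkish J. Math. 36 (2012); arXiv:0908.2972.
- **[Ir2]** E. Irmak, *On simplicial maps of the complexes of curves of nonorientable surfaces*, Algebr. Geom. Topol. 14 (2014), 1153–1180.
- **[Ir3]** E. Irmak, *Exhausting curve complexes by finite rigid sets on nonorientable surfaces*, arXiv:1906.09913.
- **[Iv]** N. V. Ivanov, *Automorphisms of complexes of curves and of Teichmüller spaces*, Int. Math. Res. Notices 1997, no. 14, 651–666.
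- **[K]** M. Korkmaz, *Automorphisms of complexes of curves on punctured spheres and on punctured tori*, Topology Appl. 95 (1999), 85–111.
- **[L]** F. Luo, *Automorphisms of the complex of curves*, Topology 39 (2000), 283–298.
- **[LS]** R. Lipshitz and S. Sarkar, *A mixed invariant of non-orientable surfaces in equivariant Khovanov homology*, arXiv:2109.09018.
- **[R]** A. J. Rasmussen, *Geometry of the graphs of nonseparating curves: covers and boundaries*, arXiv:1910.13610.
- **[Sch]** M. Scharlemann, *The complex of curves on non-orientable surfaces*, J. London Math. Soc. (2) 25 (1982), 171–184.
- **[SS]** M. Stukow and B. Szepietowski, *Automorphisms of the pants graph of a nonorientable surface*, arXiv:2507.12613.
- **[Sz]** B. Szepietowski, *A note on the curve complex of the 3-holed projective plane*, arXiv:1907.09042.
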